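\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\def\Z{\mathbb Z}

\title{Growth rates and entropy dimensions of linearly block gluing $\Z^2$-SFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the upper, lower and exact entropy dimensions of linearly block gluing $\Z^2$-SFT, which answers a question of Salo and T\"orm\"a. More precisely, we determine the possible growth rates of the logarithm of their complexity, up to a constant factor, in the whole polynomially subquadratic range.
\end{abstract}

\section{Introduction}

A multidimensional subshift of finite type (SFT) is the set of colorings of a lattice which obey finitely many local rules. The values taken by the invariants of these systems are typically described by conditions of computability. Hochman and Meyerovitch~\cite{HM} proved this for the entropy. Meyerovitch~\cite{Mey} then proved it for the entropy dimensions, which separate systems of entropy zero according to the growth of their number of patterns.

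A natural next step is to find which values survive when a dynamical property is imposed. For minimality, Gangloff and Sablik~\cite{GS17} showed that a whole interval is lost: the entropy dimensions of minimal $\Z^3$-SFT are the $\Delta_2$ numbers of $[0,2]$, instead of $[0,3]$.

The other classical restriction is mixing. If any two square patterns of a $\Z^2$-SFT can be glued across a bounded gap, its entropy is computable~\cite{PS}. Gangloff and Sablik~\cite{GS21} allowed the gap to depend on the size of the patterns, and proved that a linear gap excludes no value of the entropy. They left open whether a non-trivial linearly block gluing SFT can have entropy zero. Salo and T\"orm\"a~\cite{ST} recently constructed one, which is aperiodic and has entropy dimension $1$. They observe that their method cannot go below $1$, and that controlling the dimension seems difficult even above $1$. They ask for the possible upper, lower and exact entropy dimensions of these subshifts~\cite[Question 1]{ST}.

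We answer the three parts of this question:

\begin{theorem}\label{thm.dim}
The upper entropy dimensions of linearly block gluing $\Z^2$-SFT are the $\Pi_3$ numbers of $[0,2]$, their lower entropy dimensions are the $\Sigma_2$ numbers of $[0,2]$, and their entropy dimensions are the $\Delta_2$ numbers of $[0,2]$. The value $0$ occurs only for subshifts with a single configuration.
\end{theorem}

Thus, unlike minimality, linear gluing removes no value. This changes as soon as the gap is $o(n)$, since the dimension is then forced to be $2$. We deduce Theorem~\ref{thm.dim} from a much finer statement, in which $N_n(X)$ is the number of $n\times n$ patterns of $X$.

\begin{theorem}\label{thm.growth}
Let $g$ be a positive upper semicomputable function on the positive integers. Assume that for some $\varepsilon,C>0$ and all $m\ge n$,
\begin{equation}\label{eq.regular}
C^{-1}(m/n)^{\varepsilon}\le g(m)/g(n)\le C\,(m/n)^{2-\varepsilon}.
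\end{equation}
Then there is a linearly block gluing $\Z^2$-SFT $X$ with $\log N_n(X)=\Theta(g(n))$.
\end{theorem}

Conversely, for every non-trivial linearly block gluing SFT, the function $\log N_n$ satisfies these hypotheses with $2$ in place of $2-\varepsilon$. The description of growth rates is therefore complete, except for functions which are almost quadratic over long ranges of scales.

The construction uses nested squares whose number is regulated level by level, as in~\cite{Mey}. Here the squares are not attached to a lattice: each one floats inside its parent. The main difficulty is to embed every pattern in a structure of proportional size, including patterns taken from huge or infinite squares. Reproducing such degenerate behaviors at finite scales is an idea used for minimality in~\cite{DR,GS17}. We do not reproduce them faithfully. We cut them out and wrap them in squares with free sides, and we make the drawings so sparse that these free sides create almost no complexity.

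Section~\ref{sec.def} contains the definitions and Section~\ref{sec.obs} the obstructions. Section~\ref{sec.real} outlines the construction, Section~\ref{sec.details} gives its rules, and Section~\ref{sec.prop} proves the two theorems.

\section{Definitions}\label{sec.def}

\subsection{Subshifts and gluing}

A $\Z^2$-\textbf{SFT} is a non-empty set $X\subset\mathcal A^{\Z^2}$, with $\mathcal A$ finite, defined by finitely many forbidden patterns. An $n$-\textbf{block} of $X$ is an $n\times n$ pattern which appears in one of its configurations. We denote by $N_n(X)$ their number and set $L_X(n)=\log_2N_n(X)$. We call $X$ \textbf{non-trivial} when $N_1(X)\ge2$. All distances are measured in the supremum norm.

Following~\cite{GS21}, $X$ is $f$-\textbf{block gluing} when for all $n$-blocks $p,q$ and every vector $\mathbf v$ with $\|\mathbf v\|\ge n+f(n)$, some configuration contains $p$ at the origin and $q$ at $\mathbf v$. It is \textbf{linearly block gluing} when this holds for some $f=O(n)$.

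\subsection{Computability notions}

A function $g$ is \textbf{upper semicomputable} when the pairs $(n,r)$, with $r$ rational and $g(n)<r$, can be enumerated by an algorithm. A real number is $\Delta_2$, $\Sigma_2$ or $\Pi_3$ when it can be written respectively as
\[\lim_i r_i,\qquad \sup_i\inf_j r_{i,j},\qquad \inf_i\sup_j\inf_k r_{i,j,k}\]
for a computable family of rational numbers.

\subsection{Entropy dimensions}

The \textbf{upper} and \textbf{lower entropy dimensions} of $X$ are the upper and lower limits of $\log_2L_X(n)/\log_2n$. When they agree, their value is the \textbf{entropy dimension} of $X$. By convention, a trivial subshift has dimension $0$.

\begin{theorem}[\cite{Mey}]\label{thm.mey}
The upper, lower and exact entropy dimensions of $\Z^2$-SFT are respectively the $\Pi_3$, $\Sigma_2$ and $\Delta_2$ numbers of $[0,2]$.
\end{theorem}

\section{Obstruction}\label{sec.obs}

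\begin{proposition}\label{prop.obs}
Let $X$ be a non-trivial linearly block gluing SFT. Then $L_X$ is upper semicomputable, and there is $\varepsilon>0$ such that for all $m\ge n$,
\[\tfrac12(m/n)^\varepsilon\le L_X(m)/L_X(n)\le4(m/n)^2.\]
If the gap function is $o(n)$, then $X$ has entropy dimension $2$.
\end{proposition}

\begin{proof}
By compactness, the patterns which do not appear in $X$ can be enumerated, so $L_X$ is upper semicomputable. An $m$-block is covered by $\lceil m/n\rceil^2$ blocks of size $n$, which gives the upper bound. For some integer $D\ge2$, any two $n$-blocks fit side by side in a $Dn$-block. Hence $L_X(Dn)\ge2L_X(n)$, and the lower bound holds with $\varepsilon=1/\log_2D$.

If the gap is $o(n)$, fix $\delta>0$. For large $n$, gluing horizontally and then vertically puts any four $n$-blocks, at fixed positions, in a block of size at most $(2+\delta)n$. The lower dimension is thus at least $2/\log_2(2+\delta)$.
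\end{proof}

\section{Realization}\label{sec.real}

From here to Section~\ref{sec.gluing}, we fix $g$ as in Theorem~\ref{thm.growth}.

\subsection{Abstract of the construction}

A typical configuration is a tree of nested squares, called boxes. A box of level $k$ has side $R^k$, and its children float in slots arranged on a grid. Two children are always allowed, which permits gluing. More children are allowed only within a budget computed from $g$. The complexity is then governed by the number of leaves.

Four obstacles have to be removed.
\begin{enumerate}
\item Local rules do not in general prevent infinite lines from being packed densely, and this would force the dimension to be at least $1$. We line each side of each box with a \emph{ruler}, a strip of squares of doubling sizes, which keeps other boxes away.
\item A block may show a piece of a huge box which occurs in no box of comparable size. We allow boxes to have \emph{cut} sides, on which the drawing stops. Only boundedly many wires may end on such a side.
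\item A piece of the tape of a Turing machine carries too much information. We compute with a bounded number of particles instead.
\item The function $g$ is only approximated from above. Each box therefore receives its budget from its parent, and budgets are tested for longer and longer by the ancestors.
\end{enumerate}

\subsection{The constants}

Let $R\ge10^6$ be a large multiple of $48$, and set
\[\kappa=2R/3,\qquad B=\kappa(\kappa-1),\qquad \mu=B/2.\]
By~\eqref{eq.regular}, we can assume that $2\le g(Rn)/g(n)\le B$ for all $n$. Choose a rational $g_0$ with $g_0\le g(1)<\mu g_0$, and set
\[G_k=\left\lfloor\log_\mu\frac{g(R^k)}{2^kg_0}\right\rfloor .\]
Then $G_0=0$, each difference $\gamma_k=G_k-G_{k-1}$ is $0$ or $1$, and
\begin{equation}\label{eq.G}
g(R^k)=\Theta(2^k\mu^{G_k}).
\end{equation}
The pairs $(j,m)$ such that $G_j<m$ can be enumerated.

For a binary word $w$, we denote by $|w|_j$ the sum of its first $j$ digits and by $|w|$ the sum of all its digits. We call $w$ \textbf{valid} when $|w|_j\le G_j$ for all $j$ up to its length. The word $\gamma^{(k)}=\gamma_1\cdots\gamma_k$ is valid, and its partial sums dominate those of every valid word.

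Two more constants appear in the rules. The integer $k_0$ is large, and $K$ is fixed in the proof of Proposition~\ref{prop.completion}.

\section{Details of the construction}\label{sec.details}

Symbols are attached to the unit squares of the plane, called \textbf{sites}. The drawings consist of \textbf{wires}, which are horizontal, vertical or diagonal segments, or trajectories of particles. Between wires, the symbols are constant.

We use two standard devices. First, if each site of a region stores on which side of a wire it lies, the region contains at most one such wire, and prescribing this bit on the border of the region forces the wire to be present. Second, a rectangle is forced to be a square by a diagonal encoded in this way, which may meet its border only at two opposite corners. The same rule prevents a region lying between two parallel lines at distance $d$ from being longer than $d$.

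\subsection{Box layer}

\noindent\textbf{\textit{Symbols:}} horizontal and vertical \textbf{sides}, each with an inner face and a constant status, \textbf{genuine} or \textbf{cut}; a \textbf{main diagonal}.

\medskip\noindent\textbf{\textit{Local rules:}}
\begin{itemize}
\item \textbf{Shape:} sides end only at convex corners, and otherwise do not touch each other. They thus bound rectangles, finite or not, called \textbf{boxes}. Two boxes are nested or disjoint. If some sites lie in no box, the plane is regarded as a box without sides.
\item \textbf{Ownership:} all the other symbols on a site describe the smallest box containing it. The \textbf{parent} of a box is the smallest box which strictly contains it, and the box is a \textbf{child} of its parent.
\item \textbf{Squareness:} the main diagonal of a box forces it to be a square, and does not touch its children.
\item \textbf{Interruption:} the rules of the next layers are waived wherever they would involve sites beyond a cut side.
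\end{itemize}

\noindent\textbf{\textit{Global behavior:}} a box is a finite square, a quadrant, a half-plane or the plane. We call it \textbf{complete} when it has four genuine sides. The other finite boxes are called \textbf{fragments}.

\subsection{Grid layer}

In a complete box, this layer draws a grid of $16R\times16R$ equal squares. Their side $u$ is the \textbf{unit} of the box. They are grouped in $\kappa\times\kappa$ \textbf{districts} of $24\times24$ squares. In each \textbf{occupied} district, the central $22\times22$ squares are erased and replaced by a single region, called a \textbf{slot}.

\medskip\noindent\textbf{\textit{Symbols:}} grid lines, and the diagonals of the grid squares. Each grid square stores its coordinates and a \textbf{table}, which lists the occupied districts and four statuses for each of them. The sites of a slot store neither coordinates nor table.

\medskip\noindent\textbf{\textit{Local rules:}}
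\begin{itemize}
\item \textbf{Grid:} each grid square is forced to be a square by its diagonal. Adjacent squares have the same table and consecutive coordinates. Slots lie where the table prescribes.
\item \textbf{Border:} the genuine sides of a box are exactly the outer edges of the squares having an extreme coordinate. They count as grid lines.
\end{itemize}

\subsection{Ruler layer}

\noindent\textbf{\textit{Symbols:}} \textbf{guide lines}, lines separating \textbf{lanes}, \textbf{rungs}, and diagonals.

\medskip\noindent\textbf{\textit{Local rules:}}
\begin{itemize}
\item \textbf{Localization:} a slot is spanned by two horizontal and two vertical guide lines, whose presence is forced by its edges. They divide it into nine rectangles. The central one is a child, and all children arise in this way. The four corner rectangles are blank in this layer. The four remaining ones are \textbf{rulers}.
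\item \textbf{Doubling:} a ruler is divided into lanes parallel to the side of the child which it touches. Each lane is divided by rungs into squares, forced by diagonals. The lane touching the child has width $1$. Each rung continues towards the child, and exactly every second rung of a lane continues into the next lane. Hence the widths are $1,2,4,\dots$. The last lane is interrupted by the edge of the slot, and the squares at both ends of a lane are interrupted by the guide lines.
\item \textbf{Thickness:} each lane has at least two rungs. This is checked by a counter, capped at $2$, which runs from one guide line to the other. At most $20$ rungs reach an edge of the slot.
\item \textbf{Status:} a ruler carries the status of its side to the edge of the slot, where it has to agree with the table.
\item \textbf{Diagonal:} the main diagonal of a box crosses at most one guide line. This is checked by a bit running along it, whose initial value is free.
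\end{itemize}

In particular, the $\kappa$ diagonal districts of a complete box are not occupied, so that it has at most $B$ children.

\subsection{Cut sides}

\noindent\textbf{\textit{Local rules:}}
\begin{itemize}
\item \textbf{Rigid wires:} at most one grid line, at most one guide line and at most one rung end on a cut side. A genuine side which meets it at a corner counts as a grid line.
\item \textbf{All wires:} at most $K$ sites along the inner face of a cut side lie on a wire.
\end{itemize}
These rules are checked by counters running along the side, whose initial values are free. They therefore remain satisfied when the side is shortened.

\medskip\noindent\textbf{\textit{Global behavior:}} the next lemma holds in every configuration, including those which have infinite boxes.

\begin{lemma}\label{lem.structure}
\begin{enumerate}
\item If a lane has two rungs at distance $d$, then the child of this ruler is within distance $2d$ of them. If a slot has two parallel guide lines at distance $d$, then it has a child of side $d$, within distance $2d$ of each of their points.
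\item If a grid square of a box lies between two parallel grid lines at distance $u$, then the box is complete and has unit $u$.
\item The parent of a finite box $D$ of side $t$ is complete. The slot of $D$ contains its $t/21$-neighborhood and has side at most $5t$. The slot of an infinite box is the whole plane.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{1. Following the rungs.} The two rungs continue towards the child, and they cannot both end on a cut side. The lanes which they cross have widths at most $d,d/2,d/4,\dots$, so they reach the child within distance $2d$. Between two parallel guide lines, a site belongs either to the child or to a lane, which has two rungs. This gives the second statement.

\textbf{2. Propagation of the grid.} The two lines cannot both end on a cut side, so the square is entire and has side $u$. Each adjacent grid square lies between two parallel grid lines at distance $u$, and the same argument applies to it. The grid squares outside the slots form a connected set which reaches the four borders. Hence the box has four genuine sides.

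\textbf{3. Thickness of the rulers.} A ruler of $D$ cannot end on a cut side, because of its two guide lines. Its lanes have width at most $t$, so it ends on an edge of the slot. Its last lane has between $2$ and $20$ rungs, so its thickness is between $t/21$ and $2t$. The grid squares along this finite slot satisfy the hypothesis of point 2, so the parent is complete. The lanes along an infinite side have infinitely many rungs, so their ruler can end neither on a grid line nor on a cut side.
\end{proof}

\subsection{Machine layer}

A binary word $w$ is represented by the integer whose binary expansion is $1w$. A complete box receives a word $w$ from its parent, and transmits a word $w'$ to its complete children.

\medskip\noindent\textbf{\textit{Symbols:}} a bounded number of straight wires in each grid square, at most one vertical wire in each bottom ruler, and a fixed finite family of \textbf{particles} in the leftmost column of grid squares.

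\medskip\noindent\textbf{\textit{Local rules:}}
\begin{itemize}
\item \textbf{Reception:} the vertical wire of the bottom ruler crosses a genuine bottom side. Its distance to the left side represents $w$.
\item \textbf{Transmission:} the lowest row of squares of each row of districts contains a horizontal wire, at a height which represents $w'$. These heights are made equal by a vertical wire in the leftmost column, which meets them on the diagonals of the squares. Below each slot for which the table lists four genuine sides, a diagonal signal checks that the wire of the bottom ruler is present, at this same distance from the left guide line. Nothing is checked below the other slots.
\item \textbf{Particles:} time runs upwards. Each particle has its own layer, so it occupies at most one site in each row. It has a finite state and moves by at most one site per step. Its evolution is determined by its state, the table, and the particles and walls of the column within distance $1$. A genuine bottom side initializes the particles, two of them at the positions representing $w$ and $w'$.
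\item \textbf{Program:} the particles perform the following tests in order.
\begin{enumerate}
\item[(M1)] The length $k$ of $w$ is at least $k_0$, the length of $w'$ is $k-1$, and the width $u$ of the column is $R^{k-1}/16$.
\item[(M2)] We have $|w'|_j\le|w|_j$ for all $j<k$. If more than two districts are occupied, then $|w'|<|w|$.
\item[(M3)] They enumerate the pairs $(j,m)$ with $G_j<m$, and reject if they find one with $j\le k$ and $|w|_j\ge m$.
\end{enumerate}
\item \textbf{Acceptance:} on a genuine top side, (M1) and (M2) have been passed and (M3) has not rejected.
\end{itemize}

Let us check that this program fits in the column, which has width $u$ and height $16Ru$. The particles simulate a counter machine~\cite{Min}: the values of the counters are positions of markers, which a head visits in turn. Reading the words, performing (M2) and testing one pair in (M3) take at most $2^{ck}$ steps, for an absolute constant $c$.

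For (M1), a marker is placed at position $R/16$, this position is multiplied $k-2$ times by $R$, and the result is compared with the width. With signals of different speeds~\cite{MT}, a multiplication takes a time proportional to its result. The total time is $O(u)$, with an absolute constant.

Finally, incrementing a counter of value $v$ takes at least $v$ steps, so the counters of (M3) stay below $u$. Thus for $R$ and $k_0$ large enough, (M1) and (M2) finish in time, and any given pair is tested in (M3) once $k$ is large.

\medskip\noindent\textbf{\textit{Global behavior:}} a complete box has side $R^k$ for some $k\ge k_0$, called its \textbf{level}. By Lemma~\ref{lem.structure}, its children have sides between $R^{k-1}/4$ and $2R^{k-1}$. The complete ones therefore have level $k-1$, and they receive $w'$.

\medskip We denote by $X$ the SFT defined by all these rules.

\section{Properties of the subshift $X$}\label{sec.prop}

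\subsection{Pattern completion}

A \textbf{valid box} is a locally admissible pattern on a complete box whose received word is valid.

We first record where a child can be placed. Consider a box of side between $16u$ and $17.6u$ in a slot of side $22u$, and assume that its four rulers have thickness $T$ between $2u$ and $4u$. The last lane of such a ruler has width in $(T/2,T]$, so it has between $3$ and $19$ rungs, whatever their phase. The thickness rule is then satisfied. In particular, such a box can be centered in the slot. A box of side $16u$ can also be moved over a range of length $2u$ in each coordinate.

\begin{lemma}\label{lem.valid}
A pattern on a complete box appears in $X$ if and only if it is a valid box. A valid box of level $k$ can be made the only child of a valid box of level $k+1$ which receives $\gamma^{(k+1)}$, in any non-diagonal district.
\end{lemma}

\begin{proof}
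A complete box of a configuration has complete ancestors of all greater levels, by Lemma~\ref{lem.structure}. By (M2), the partial sums of their words dominate those of its word. If this word were not valid, a high enough ancestor would reject in (M3).

Conversely, let a valid box receive $w$. A parent which receives $\gamma^{(k+1)}$ and transmits $w$ passes all the tests. Repeating this step gives an increasing sequence of boxes, whose union is the plane.
\end{proof}

The next proposition is the main step. For $n\ge1$, let $k(n)$ be the least integer $k\ge k_0$ such that $R^k\ge1000n$.

\begin{proposition}\label{prop.completion}
Every $n$-block of $X$ appears in a valid box of level $k(n)+10$.
\end{proposition}

\begin{proof}
\textbf{Idea:} \textit{if a small box is near the block, one of its ancestors contains the block. Otherwise the block sees at most one box boundary and few other wires, and we cut a fragment out of its surroundings.}

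\medskip Let $W$ be the support of an occurrence of the block in $x\in X$, and let $k=k(n)$. Call a box \textbf{small} if its side and its distance to $W$ are both at most $R^{k+6}$.

\begin{enumerate}
\item \textbf{When there is a small box.} Its ancestor of level $k+10$ contains the neighborhood of radius $R^{k+9}/21$ of its ancestor of level $k+9$, and hence contains $W$. From now on we assume that there is no small box.

\item \textbf{Choice of a scale.} Let $d_1$ be the distance from $W$ to the nearest side of a box, and $d_2$ its distance to the nearest corner of a box. They may be infinite. Since $R\ge10^6$, we can choose $s\in\{R^k,R^{k+1},R^{k+2}\}$ such that neither of them lies in $(s/1000,1000s)$.

At most one box has a side within distance $100s$ of $W$. Indeed, among two such boxes, one does not contain the other. It is not small, so by Lemma~\ref{lem.structure} its slot contains the $100s$-neighborhood of $W$. This leaves no room for a side of the other box.

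There are thus three situations:
\begin{enumerate}
\item[(a)] $d_1\ge1000s$. We denote by $H$ the smallest box containing $W$.
\item[(b)] $d_1\le s/1000$ and $d_2\ge1000s$. We denote by $H$ the box whose side is near $W$.
\item[(c)] $d_2\le s/1000$. We denote by $H$ the box whose corner is near $W$.
\end{enumerate}
In all of them, no child of $H$ comes within distance $100s$ of $W$. Let $\Omega$ be the intersection of $H$ with the $10s$-neighborhood of $W$. It is a rectangle.

\item \textbf{The rigid wires are isolated.} No horizontal or vertical segment of $\Omega$ crosses two grid lines, two guide lines or two rungs. Two rungs or two guide lines of the same slot would give a child of $H$ near $W$, by point 1 of Lemma~\ref{lem.structure}. Two grid lines on both sides of a slot would force two guide lines between them. Two grid lines on both sides of a grid square would make $H$ a small box, by point 2 of the lemma. Finally, wires of two different slots are separated by grid squares.

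Consequently $\Omega$ meets at most four grid squares and at most one slot. It also meets at most one guide line, since two perpendicular ones would cross at a corner of a child.

\item \textbf{The wires are sparse.} At most $C_0s$ sites of $\Omega$ lie on a wire, for a constant $C_0$ which does not depend on $K$. Indeed, apart from the rulers, $\Omega$ meets a bounded number of segments and of trajectories. A ruler meets $\Omega$ in a rectangle, of length $\ell$ in the direction of its lanes. Since a lane has at most one rung there, each lane which is entire in this rectangle has width at least $\ell/2$. There are thus $O(1+s/\ell)$ lanes, each containing $O(\ell)$ sites on lane lines and diagonals. The rungs add $O(s)$ sites.

\item \textbf{Choice of the fragment.} We define nested squares $Q_t\subset\Omega$ of side $t\in[s,1.1s]$, with $t-s$ even.
\begin{itemize}
\item In situation (a), they have a common center, within distance $s/10$ of $W$. If the main diagonal of $H$ meets $W$, we take the center on it. Otherwise we take it so that $W$ lies on the same side of the diagonal of $Q_t$ as of that of $H$.
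\item In situation (b), one side of $Q_t$ lies on the side of $H$, and has its midpoint next to $W$.
\item In situation (c), $Q_t$ shares the corner of $H$.
\end{itemize}
The sides of $Q_t$ which lie on sides of $H$ are called \textbf{old}, and the other ones \textbf{new}. A site is along a new side for at most one value of $t$. By the previous step, for some $t$ at most $100C_0$ sites along the new sides lie on a wire. We write $Q$ for this square, and we fix $K=100C_0+2$, the two extra sites being for the main diagonal.

We copy $x$ on $Q$. The old sides keep their status and their counters, and the new sides are declared cut. They satisfy the rules of cut sides, by step 3 and the choice of $t$.

If the main diagonal of $H$ is the diagonal of $Q$, we keep it. Otherwise we erase it and draw that of $Q$, which crosses at most one guide line. This changes no symbol of $W$. In situation (a), this follows from the choice of the center. In situations (b) and (c), both diagonals avoid $W$, and leave it on the side prescribed by the old sides. We have obtained a locally admissible fragment.

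\item \textbf{Embedding of the fragment.} We center $Q$ in a slot of a complete box of unit $s/16$, with one occupied district. This box receives and transmits prefixes of $\gamma_1\gamma_2\cdots$. Along the new sides we draw arbitrary rulers. Along the old sides we copy the rulers of $x$, which are thick enough by Lemma~\ref{lem.structure}, and we recompute their counters.

In situations (b) and (c), a part of $W$ may lie outside $Q$. We check that it is unchanged.
\begin{itemize}
\item The lanes which meet $W$ have width at most $s/100$. If the counter of such a lane starts from a new guide line, then it reaches $2$ before $W$, as it does in $x$. Otherwise it is the same as in $x$.
\item The wire of the bottom ruler, if there is one, is copied. It is subject to no test, because $Q$ has a cut side.
\item The main diagonal of the parent of $H$ does not meet the slot of $H$, since it would then touch $H$ or cross two guide lines. Its bit is thus constant on this part of $W$. We choose the district on the corresponding side of the diagonal.
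\end{itemize}
The sites of a slot carry no other information about the parent.
\end{enumerate}

The block therefore appears in a valid box of level at most $k+3$. We raise this level with Lemma~\ref{lem.valid}.
\end{proof}

\subsection{Computation of the complexity}

\begin{lemma}\label{lem.fragment}
The number of locally admissible fragments of side $t$ is polynomial in $t$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.structure}, a fragment has no child, and no segment in it crosses two grid lines or two guide lines. It thus meets at most four grid squares and one slot.

Each rung continues towards the missing child, so it ends on a cut side. Each line separating two lanes ends on a cut side as well, since it cannot join two guide lines. Hence the fragment contains a bounded number of straight wires. They are described by $O(\log t)$ bits, together with the symbols between them and the initial values of the counters.

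The particles evolve deterministically, except on the at most $4K$ sites where one of them is along a cut side. We record these sites, with the states and moves of the particles there. The straight wires determine the initialization on a genuine bottom side. This describes all the trajectories with $O(\log t)$ more bits.
\end{proof}

\begin{proposition}\label{prop.count}
We have $L_X(n)=\Theta(g(n))$.
\end{proposition}

\begin{proof}
\textbf{Upper bound.} Consider a valid box of level $k$ which receives $w$. It has at most $2^i\mu^{|w|}$ descendants of generation $i$. This follows by induction from (M2). Either the box has at most two children, and the complete ones receive a word of sum at most $|w|$, or it has at most $2\mu$ children, and the complete ones receive a word of sum at most $|w|-1$.

Apart from the contents of its children, a complete box of level $j$ is described by $O(j)$ bits: its table, its two words, the positions and sides of its children, the phases of their rulers, and the wires of the bottom rulers. By Lemma~\ref{lem.fragment}, a fragment of side at most $2R^j$ is also described by $O(j)$ bits. Since $|w|\le G_k$, the whole box is described by
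\[O\Big(\sum_{j\le k}j\,2^{k-j}\mu^{G_k}\Big)=O(2^k\mu^{G_k})\]
bits. By Proposition~\ref{prop.completion}, an $n$-block is determined by a valid box of level $k(n)+10$ and a position in it. We conclude with~\eqref{eq.regular} and~\eqref{eq.G}.

\textbf{Lower bound.} Let $k\ge k_0$ be the greatest integer with $R^k\le n$. Build a box of level $k$ in which each complete box of level $j$ receives $\gamma^{(j)}$, transmits $\gamma^{(j-1)}$, and has $2\mu^{\gamma_j}$ children. The children of the boxes of level $k_0$ are fragments with four cut sides, and no wire other than their main diagonal. There are $\Theta(2^k\mu^{G_k})$ such fragments, and each of them can be given two positions in its slot, independently. All the resulting boxes are valid, so they appear in $X$. Finally, the finitely many remaining values of $n$ only affect the constants.
\end{proof}

\subsection{Block gluing}\label{sec.gluing}

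\begin{proposition}\label{prop.gluing}
The subshift $X$ is linearly block gluing.
\end{proposition}

\begin{proof}
Let $p,q$ be two $n$-blocks, and let $\mathbf v$ be a vector with $\|\mathbf v\|\ge R^{k(n)+12}$. This threshold is $O(n)$. Choose $j$ such that $0.8R^j\le\|\mathbf v\|<0.8R^{j+1}$. By Proposition~\ref{prop.completion} and Lemma~\ref{lem.valid}, $p$ and $q$ appear in valid boxes $P$ and $P'$ of level $j-1$.

The districts of a box of level $j+1$ have side $1.5R^j$. Write
\[\mathbf v=1.5R^j\,\mathbf m+\mathbf r,\qquad \mathbf m\in\Z^2,\quad\|\mathbf r\|\le0.75R^j.\]
Then $\mathbf m\ne0$ and $\|\mathbf m\|\le0.81\kappa$. Every integer vector of norm at most $0.81\kappa$ is the difference of the coordinates of two non-diagonal districts, because there are at least $(0.19\kappa)^2$ pairs of districts with this difference, and at most $2\kappa$ of them use a diagonal one.

\begin{enumerate}
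\item \textbf{Coarse adjustment.} We make $P$ and $P'$ the only children of two valid boxes of level $j$, both receiving $\gamma^{(j)}$. Their districts have side $1.5R^{j-1}$. We can choose the two districts so that the positions of $p$ and $q$, each relative to its own box, differ by a vector within distance $10R^{j-1}$ of $\mathbf r$.
\item \textbf{Fine adjustment.} We make these two boxes the only children of a valid box of level $j+1$, in districts which differ by $\mathbf m$. Each of them can move in its slot over a range of length $R^j/8$ in both coordinates. Since $R^j/8\ge10R^{j-1}$, we can cancel the remaining error.
\end{enumerate}
The last box appears in $X$, and it contains $p$ and $q$ at relative position $\mathbf v$.
\end{proof}

Propositions~\ref{prop.count} and~\ref{prop.gluing} prove Theorem~\ref{thm.growth}.

\subsection{Computation of the entropy dimensions}

\begin{proof}[Proof of Theorem~\ref{thm.dim}]
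The computability conditions are necessary by Theorem~\ref{thm.mey}. By Proposition~\ref{prop.obs}, a non-trivial linearly block gluing SFT has positive lower dimension. The values $0$ and $2$ are realized by a trivial subshift and by a full shift.

Let $h\in(0,2)$ belong to one of the three classes. By Theorem~\ref{thm.mey}, it is the corresponding dimension of some SFT $Z$. Choose a rational $\varepsilon>0$ with $\varepsilon<h<2-\varepsilon$. For $i\ge2$, let $q_i$ be the point of $[\varepsilon,2-\varepsilon]$ nearest to $\log_2L_Z(i)/\log_2i$. The sequence $(q_i)$ is upper semicomputable, and its upper limit, lower limit or limit, according to the case, is $h$.

Set $\theta_1=\varepsilon$, and $\theta_j=q_i$ when $(i-1)!<j\le i!$. Define
\[g(n)=2^{\theta_1+\dots+\theta_{\lfloor\log_2n\rfloor}}.\]
This function is upper semicomputable and satisfies~\eqref{eq.regular}. For $(i-1)!<m\le i!$, the average of $\theta_1,\dots,\theta_m$ is within $O(1/i)$ of a convex combination of $q_{i-1}$ and $q_i$. For $m=i!$, it is within $O(1/i)$ of $q_i$. Hence $\log_2g(n)/\log_2n$ has the same upper and lower limits as $(q_i)$. Theorem~\ref{thm.growth} then provides the required subshift.
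\end{proof}

\begin{remark}
The same proof realizes the lower and upper dimensions simultaneously. If an SFT has both in $(0,2)$, then some linearly block gluing SFT has the same pair.
\end{remark}

\begin{remark}
Our subshifts have periodic points. Taking their product with the aperiodic example of~\cite[Theorem 1]{ST}, which is linearly block gluing and has entropy dimension $1$, gives aperiodic examples for all the values $h\ge1$ of Theorem~\ref{thm.dim}. We do not obtain aperiodic examples of dimension less than $1$. We also do not know whether $2-\varepsilon$ can be replaced by $2$ in Theorem~\ref{thm.growth}, as our rulers waste a fixed proportion of the area at each level.
\end{remark}

\end{document}
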